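\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{A short proof of the stability diagram\\ of the elliptic Lagrange triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu and Wu that describes the essential
Floquet multipliers of the elliptic Lagrange triangle, with their Jordan blocks,
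at every interior point of the mass--eccentricity rectangle. Tschauner's
reduction to two planar systems is combined with three positivity arguments. A
Fourier sum shows that the two systems have equal traces only where they
coincide, a sum over closed walks shows that the periodic determinant increases
with the eccentricity, and Sturm comparison in the Riccati parameter produces
the antiperiodic curves. No index theory, local normal forms, or connection
coefficients are needed.
\end{abstract}

\section{Introduction and main results}

We reprove the linear stability diagram of the elliptic equilateral solutions of
the three-body problem, recently determined by Hu and Wu \cite{HW}. Four curves
divide the parameter rectangle: two explicit arcs, on which the two reciprocal
pairs of multipliers coincide, and two antiperiodic curves, on which $-1$ is a
multiplier. The difficulty is to show that multipliers collide nowhere else, and
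that the lower arc touches the upper antiperiodic curve exactly once.

Let $\beta=27(m_1m_2+m_2m_3+m_3m_1)/(m_1+m_2+m_3)^2$ be the mass parameter and
$e$ the eccentricity. With the true anomaly as time, the essential part of the
variational equation is \cite{Rob,HLS}
\begin{equation}\label{model}
\begin{gathered}
\mathcal A_{\beta,e}u=-u''-2Ju'+q^{-1}Du=0,\qquad q=1+e\cos t,\\
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad E=\diag(1,-1),\quad
D=\tfrac12(3I+dE),\quad d=\sqrt{9-\beta}.
\end{gathered}
\end{equation}
Let $M$ be its period map on the four-dimensional space of complex solutions.
Its characteristic polynomial has the form $(z^2-h_1z+1)(z^2-h_2z+1)$. We call
$h_1,h_2$ the \emph{reduced traces}, and put $\Delta=(h_1-h_2)^2$ and
\[
b_\pm(e)=5+e^2\pm2\sqrt{2(1-e^2)(2+e^2)},\qquad
g=\frac{(\beta-b_-)(\beta-b_+)}{9-\beta}.
\]
A real reduced trace gives an \emph{elliptic}, \emph{negative}, or
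\emph{positive} pair of multipliers according as it lies in $(-2,2)$, below
$-2$, or above $2$. We write $J_k(z)$ for a Jordan block of size $k$.

The diagram was explored numerically and by perturbation methods by Danby
\cite{Dan}, Roberts \cite{Rob}, and Mart\'inez, Sam\`a, and Sim\'o \cite{MSS}.
Tschauner \cite{Tsch} split \eqref{model} into two planar systems by solving a
matrix Riccati equation. From this splitting Wang and Zhou \cite{WZ} obtained
$\Delta=gH^2$ with an analytic factor $H$, and described the spectrum near the
arcs $b_\pm$ under hypotheses that include $H\ne0$. Hu, Long, and Sun \cite{HLS}
used index theory to exclude the multiplier $1$ and to construct the
antiperiodic curves, which Hu, Wu, and Zhu \cite{HWZ} proved to be disjoint. The
proof in \cite{HW} builds on these results. It obtains $H\neq0$ from resonant
normal forms at two singularities in complex time \cite{HWm}, and the uniqueness
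of the contact from the monotonicity of a connection coefficient of a Fuchsian
system.

The first theorem below is the full statement of \cite[Theorem~1.3]{HW}. The
second is the description of the contact in \cite[Theorem~1.2]{HW}, and the
third is a tool for both.

\begin{theorem}[The stability diagram]\label{thm:diagram}
On $0<\beta<9$, $0<e<1$ the following hold.
\begin{enumerate}
\item[(i)] $\Delta=gH^2$, where $H$ is real-analytic and has no zeros.
\item[(ii)] Every eigenspace of $M$ is one-dimensional.
\item[(iii)] The multiplier $-1$ occurs exactly on two real-analytic curves
$\beta_s(e)$, $\beta_m(e)$. They satisfy $0<\beta_s<\beta_m\le b_-<b_+<9$, with
equality at a single eccentricity $e_c$.
\item[(iv)] The Jordan form of $M$ is given by the table below. In the six open
regions all multipliers are simple, and in the two with two elliptic pairs $M$
is strongly stable.
\end{enumerate}
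\begin{center}\small\upshape
\begin{tabular}{@{}lll@{}}
\toprule
Mass parameter & Eccentricity & Multipliers\\
\midrule
$0<\beta<\beta_s$ & any & two elliptic pairs\\
$\beta=\beta_s$ & any & $J_2(-1)$, an elliptic pair\\
$\beta_s<\beta<\beta_m$ & any & an elliptic pair, a negative pair\\
\midrule
$\beta=\beta_m$ & $e<e_c$ & $J_2(-1)$, an elliptic pair\\
$\beta_m<\beta<b_-$ & $e<e_c$ & two elliptic pairs\\
$\beta=b_-$ & $e<e_c$ & $J_2(z),J_2(\bar z)$ with $|z|=1$, $z\notin\R$\\
$\beta=\beta_m=b_-$ & $e=e_c$ & $J_4(-1)$\\
$\beta=\beta_m$ & $e>e_c$ & $J_2(-1)$, a negative pair\\
$\beta_m<\beta<b_-$ & $e>e_c$ & two negative pairs\\
$\beta=b_-$ & $e>e_c$ & $J_2(z),J_2(1/z)$ with $z<-1$\\
\midrule
$b_-<\beta<b_+$ & any & $z,\bar z,1/z,1/\bar z$ with $|z|\ne1$, $z\notin\R$\\
$\beta=b_+$ & any & $J_2(z),J_2(1/z)$ with $z>1$\\
$b_+<\beta<9$ & any & two positive pairs\\
\bottomrule
\end{tabular}
\end{center}
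\end{theorem}

\begin{theorem}[The contact and the boundary of hyperbolicity]\label{thm:contact}
One has $e_c<\sqrt{72/361}$ and $b_--\beta_m=K(e-e_c)^2+O(|e-e_c|^3)$ with
$K>0$. The largest $\beta\le9$ for which $M$ has a multiplier of modulus one is
$b_-(e)$ if $0\le e\le e_c$, and $\beta_m(e)$ if $e_c\le e<1$.
\end{theorem}

\begin{theorem}[The periodic determinant]\label{thm:det}
On $0<\beta\le9$, $0\le e<1$, the function $F=\det(M-I)$ is positive and
nondecreasing in $\beta$, and
\begin{equation}\label{series}
F(\beta,e)=F(\beta,0)\exp\sum_{j\ge1}\frac{\tau_{2j}(\beta)}{2j}\,e^{2j},
\qquad\text{with all }\tau_{2j}(\beta)\ge2 .
\end{equation}
In particular $\partial_eF>0$ for $e>0$, and $F(\beta,e)\ge F(\beta,0)/(1-e^2)$.
\end{theorem}

The paper \cite{HW} also studies the slope of $\beta_s$, the maximum of
$\beta_m$, and the expansions of both curves at $e=1$. Those are separate
results, which are neither used nor reproved here.

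Three observations drive the proof. First, a zero of $H$ would force infinitely
many invariant planes on which $M$ has determinant one, whereas a positive
Fourier sum allows at most two. Second, on the lower arc $F=(2-h)^2$, where $h$
is the common reduced trace, so Theorem~\ref{thm:det} shows that $h$ passes
through $-2$ only once. Third, Tschauner's planar system is monotone in its
Riccati parameter $c$. Classical oscillation theory \cite{MW} then gives a single
antiperiodic gap in $c$, and the table records whether $c$ and $-c$ lie in it.

These observations appear to be new, but several other steps are borrowed. The
identity \eqref{Z} comes from \cite{HW}, and the two-loop factorization in
Lemma~\ref{lem:coex} from \cite{HWm}. The decoupling of a half-line of Fourier
modes in Lemma~\ref{lem:planes} is familiar from Ince's equation \cite{MW}; see
also \cite{HWm}. Positivity of $F$ and its monotonicity in the mass are stated in
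\cite[Lemma~5.3]{HWr}, and a monotonicity theorem in $e$ for a related scalar
equation is in \cite{HLOQS}. All the borrowed steps are proved below. Beyond
textbook facts, the only result we quote is Hill's formula \eqref{hill}.

Section~\ref{sec:planes} recalls the reduction and proves $H\ne0$.
Section~\ref{sec:det} proves Theorem~\ref{thm:det} and applies it to the lower
arc. Section~\ref{sec:diagram} locates the antiperiodic gap and completes the
proofs of Theorems~\ref{thm:diagram} and~\ref{thm:contact}.

\section{Invariant planes and the discriminant}\label{sec:planes}

\subsection{Tschauner's reduction}

Let $0\le\beta<9$ and $0\le e<1$. The periodic rotation $U=e^{Jt}u$ turns
\eqref{model} into
\begin{equation}\label{fixed}
U''=\mathcal VU,\qquad \mathcal V=vI+\frac d{2q}\Sigma,\qquad
v=\frac3{2q}-1,\qquad \Sigma=e^{2Jt}E .
\end{equation}
The matrix $\Sigma$ is a reflection, it anticommutes with $J$, and
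$\Sigma'=2J\Sigma$. For $c\in\C$ put
\[
\delta=\frac{3e^2}d,\qquad B=d\Sigma-\delta E,\qquad
R_c=\frac{2q'I+J(cI-B)}{4q}.
\]
Expanding the definition of $g$ gives
\begin{equation}\label{g}
g=1-\beta+2e^2+\frac{9e^4}{9-\beta}=d^2+\delta^2+2e^2-8 .
\end{equation}
We have $(JB)'=-2d\Sigma$ and $(cJ-JB)^2=(d^2+\delta^2-6e^2\cos2t-c^2)I$.
Together with $8qq''-4q'^2-6e^2\cos2t=16q^2v+2e^2-8$, this yields
\[
R_c'+R_c^2=\mathcal V+\frac{g-c^2}{16q^2}\,I .
\]
Thus, when $c^2=g$, the solutions of $U'=R_cU$ form an $M$-invariant plane
$\Pi_c$ of solutions of \eqref{fixed}.

For any $c\in\C$, let $M_c$ be the period matrix of $U'=R_cU$ and let
$h(c)=\tr M_c$. Since $\tr R_c=q'/q$, we have $\det M_c=1$. The functions
\[
a=\frac{h(c)+h(-c)}2,\qquad H=\frac{h(c)-h(-c)}c
\]
are entire in $c^2$, with real Taylor coefficients, and analytic in $(\beta,e)$.
On substituting $c^2=g$ they become real-analytic functions of $(\beta,e)$.

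Use $\xi=U(0)$ and $\eta=-4qJ(U'-R_0U)|_{t=0}$ as coordinates on the solution
space. Then $\Pi_{\pm c}=\{\eta=\pm c\xi\}$, and these are precisely the
eigenspaces of $Z(\xi,\eta)=(\eta,g\xi)$, also when $g=0$. If $g\ne0$, the two
planes are complementary. The reduced traces are then $h(\pm c)=a\pm cH/2$, and
the Cayley--Hamilton theorem on each plane gives
\begin{equation}\label{Z}
M+M^{-1}=aI+\tfrac12HZ,\qquad \Delta=gH^2 .
\end{equation}
By continuity, \eqref{Z} and the formula for the reduced traces remain true
where $g=0$.

\subsection{Periodic solutions of the exterior square}

\begin{lemma}[At most two planes]\label{lem:planes}
For $0<\beta<9$ and $0\le e<1$, there are at most two $M$-invariant complex
planes on which $M$ has determinant one.
\end{lemma}

\begin{proof}
Let the columns of a $2\times2$ matrix $Y(t)$ be a basis of such a plane, and set
\[
p=\det Y,\qquad N=Y'\adj Y,\qquad s=\det Y'.
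\]
Up to signs, these six functions are the $2\times2$ minors of $\binom{Y}{Y'}$,
so they determine the plane. They are $2\pi$-periodic and satisfy $\det N=ps$.
They also solve the linear system
\begin{equation}\label{wedge}
p'=\tr N,\qquad N'=p\mathcal V+sI,\qquad s'=\tr(\mathcal V\adj N).
\end{equation}
Now $(p,N,s)=(0,J,0)$ is a periodic solution of \eqref{wedge} with
$\det N\ne ps$, and a nonzero quadratic form on a plane vanishes on at most two
lines. It therefore suffices to show that the periodic solutions of
\eqref{wedge} form a space of dimension at most two.

Given a periodic solution, put $f=p/q$, $\alpha=\tr(\Sigma N)$, and
$\gamma=\tr(J\Sigma N)$. Since $\adj N=(\tr N)I-N$, the system gives
\begin{equation}\label{scalar}
p''=2vp+2s,\qquad s'=vp'-\frac{d\alpha}{2q},\qquad
\alpha'=2\gamma+df,\qquad \gamma'=-2\alpha .
\end{equation}
Eliminating $s$ and $\gamma$, we obtain
\[
q(p'''+4p')-3(qf'+p')+d\alpha=0,\qquad \alpha''+4\alpha=df'.
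\]
Pass to Fourier coefficients, so that $p_n=f_n+\frac e2(f_{n-1}+f_{n+1})$, and
write $\sigma_n=n(n^2-4)$. The second equation forces $f_{\pm2}=0$ and determines
$\alpha_n$ for $n\ne\pm2$. For these $n$ the first equation becomes
\begin{multline}\label{row}
\Bigl[\sigma_np_n+\frac e2(\sigma_{n-1}p_{n-1}+\sigma_{n+1}p_{n+1})\Bigr]\\
+\Bigl[6nf_n+\frac{3e}2\bigl((2n-1)f_{n-1}+(2n+1)f_{n+1}\bigr)\Bigr]
+\frac{d^2n}{n^2-4}f_n=0 .
\end{multline}
Multiply by $\bar f_n$ and sum over $n\ge3$; the sums converge because $f$ is
smooth. As $f_2=\sigma_2=0$, the first bracket contributes
$\sum_{n\ge3}\sigma_n|p_n|^2\ge0$. The second contributes
\[
6\sum_{n\ge3}n|f_n|^2+3e\sum_{n\ge3}(2n+1)\operatorname{Re}(f_n\bar f_{n+1})
\ \ge\ 6(1-e)\sum_{n\ge3}n|f_n|^2,
\]
and the last term contributes a nonnegative amount. Hence $f_n=0$ for $n\ge2$.
For $n=1$, equation \eqref{row} reads $(3-d^2/3)f_1=0$, that is, $\beta f_1=0$.
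The system is real, so the same argument applies to $\bar f$. Therefore $f$ is
constant.

If this constant is zero, then \eqref{scalar} gives $p=s=\alpha=\gamma=0$. Then
$N$ is constant and orthogonal to $I,\Sigma,J\Sigma$, so it is a multiple of $J$.
The dimension is thus at most two.
\end{proof}

\begin{proposition}[Nonvanishing of the discriminant factor]\label{prop:H}
$H\ne0$ for $0<\beta<9$ and $0\le e<1$.
\end{proposition}

\begin{proof}
Suppose $H=0$, so that $M^2=aM-I$ by \eqref{Z}. If $U\neq0$ is not an
eigenvector, then $U$ and $MU$ span an invariant plane on which $M$ has
determinant one. By Lemma~\ref{lem:planes}, $\C^4$ is covered by two planes and
the eigenspaces of $M$. It is not a finite union of proper subspaces, so
$M=\lambda I$, and $\lambda^2=\det M_c=1$. But then every plane is invariant with
determinant one, contrary to the lemma.
\end{proof}

\section{The periodic determinant and the lower arc}\label{sec:det}

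We use Hill's formula in the following form \cite[Theorem~1.6 of the arXiv
version]{HOW}. Let $Q,Q_1$ be continuous, periodic, real symmetric matrix
functions, and suppose that $\mathcal A=-\partial_t^2-2J\partial_t+Q$ is positive
definite on $2\pi$-periodic functions. Then the period maps of $\mathcal A$ and
$\mathcal A+Q_1$ satisfy
\begin{equation}\label{hill}
\det(M_{\mathcal A+Q_1}-I)=\det(M_{\mathcal A}-I)\,\det(I+\mathcal A^{-1}Q_1),
\end{equation}
where the last factor is a Fredholm determinant.

At $e=0$ the characteristic exponents of \eqref{model} solve
$\lambda^4+\lambda^2+\beta/4=0$. For $1\le\beta\le9$ this gives
\begin{equation}\label{circ}
\lambda=\tfrac12(\pm\nu_-\pm i\nu_+),\qquad
F(\beta,0)=4(\cosh\pi\nu_--\cos\pi\nu_+)^2,\qquad
\nu_\pm=(\sqrt\beta\pm1)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
\emph{Expansion in closed walks.} For $u=(x,y)$ use the coordinates
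$(x+iy,x-iy)$. On the Fourier mode $e^{int}$, the operators
$T=-\partial_t^2-2J\partial_t$ and $D$ act by
\[
T_n=\diag\bigl(n(n+2),\,n(n-2)\bigr),\qquad
D=\frac12\begin{pmatrix}3&d\\d&3\end{pmatrix}.
\]
The matrix $T_n+D$ has positive trace and determinant $n^4-n^2+\beta/4>0$. Hence
$\mathcal A_{\beta,0}>0$ and $F(\beta,0)\neq0$. By \eqref{circ} and continuity,
$F(\beta,0)>0$.

Let $C$ be multiplication by $\cos t$, and let $W$ be the operator with blocks
$W_n=(T_n+D)^{-1}T_n$. Then $I-W=\mathcal A_{\beta,0}^{-1}D$ is of trace class,
and \eqref{hill} gives
\[
\frac{F(\beta,e)}{F(\beta,0)}=\det\bigl(W+(I-W)q^{-1}\bigr)
=\det\bigl((I+eWC)(I+eC)^{-1}\bigr).
\]
The logarithmic derivative in $e$ is $\Tr[(I+eWC)^{-1}WC-(I+eC)^{-1}C]$. Thus,
for small $e$,
\begin{equation}\label{log}
\log\frac{F(\beta,e)}{F(\beta,0)}=\sum_{k\ge1}\frac{(-e)^k}{k}\tau_k,\qquad
\tau_k=\Tr\bigl(C^k-(WC)^k\bigr).
\end{equation}
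Since $C$ joins neighboring modes with weight $1/2$,
\begin{equation}\label{walks}
\tau_k=2^{-k}\sum\bigl(2-\tr(W_{n_1}\cdots W_{n_k})\bigr),
\end{equation}
where the sum runs over closed walks $(n_1,\dots,n_k)\in\mathbb Z^k$ with steps
$\pm1$. In particular $\tau_k=0$ for odd $k$.

\smallskip
\noindent\emph{Signs of the terms.} For $|n|\ge2$ we have $T_n\ge0$, so
$DW_n=D-D(T_n+D)^{-1}D$ lies between $0$ and $D$. Hence $W_n$ is a contraction
for the norm $(u^*Du)^{1/2}$. Also $W_0=0$. Only $W_{\pm1}$ remain. We compute
\[
W_1=\frac2\beta\begin{pmatrix}3&d\\-3d&-9\end{pmatrix},\qquad
W_2=\frac{16}{48+\beta}\,\zeta\ell,\qquad
\zeta=\binom3{-d},\quad \ell=(1,0),
\]
and therefore
\[
\ell W_1\zeta=\frac{2(9-d^2)}\beta=2=\tfrac23\,\ell\zeta .
\]
A walk through $0$ has zero product. Any other walk can visit $1$ only by coming
from $2$ and returning to $2$, so $W_1$ enters its cyclic product only through
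$\ell W_1\zeta$. We may therefore replace $W_1$ by $\frac23I$ without changing
any term of \eqref{walks}. Exchanging the two coordinates shows the same for
$W_{-1}$. The resulting operator $\widehat W$ is a contraction for the norm
$(\int u^*Du)^{1/2}$, as is $C$. Telescoping gives
$|\tau_k|\le k\|I-\widehat W\|_1$, and every term of \eqref{walks} is
nonnegative, since the matrices are real contractions.

For $k=2j$, the reflection principle shows that $\binom{2j}{j+n}$ closed walks
start at $n$ and visit $0$. Summing over $n$ gives $2^k$ walks, each
contributing $2^{1-k}$. Hence $\tau_{2j}\ge2$. The series \eqref{log} converges
for $|e|<1$, so \eqref{series} holds for $0\le e<1$ by analyticity. In
particular $F>0$.

\smallskip
\noindent\emph{Dependence on the mass.} The periodic operator
$\mathcal K=\mathcal A_{9,e}$ is positive at $e=0$, and it has no kernel for any
$e<1$ because $F(9,e)>0$. Hence it stays positive. We have
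$\mathcal A_{\beta,e}=\mathcal K+dE/(2q)$. Since $J$ commutes with $\mathcal K$
and anticommutes with $E$, the nonzero eigenvalues of the self-adjoint
trace-class operator $\mathcal K^{-1/2}(E/2q)\mathcal K^{-1/2}$ come in pairs
$\pm\mu_i$. By \eqref{hill},
\[
F(\beta,e)=F(9,e)\prod_i\bigl(1-(9-\beta)\mu_i^2\bigr).
\]
No factor vanishes on $0<\beta\le9$. So all factors are positive there, and each
increases with $\beta$.
\end{proof}

\begin{corollary}[The trace on the lower arc]\label{cor:arc}
Let $h_*(e)$ be the common reduced trace at $\beta=b_-(e)$. Then $h_*<2$ on
$[0,1)$, $h_*'<0$ on $(0,1)$, and $h_*(e_c)=-2$ for a unique $e_c\in(0,1)$.
\end{corollary}

\begin{proof}
We have $(2-h_*)^2=F(b_-(e),e)$, with $b_-(0)=1$ and $b_-'>0$ on $(0,1)$. By
Theorem~\ref{thm:det}, the right side is positive, has positive derivative on
$(0,1)$, and tends to infinity as $e\to1$. Finally,
$h_*(0)=2\cos(\sqrt2\pi)\in(-2,2)$ by \eqref{circ}.
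\end{proof}

\section{The antiperiodic gap and the stability diagram}\label{sec:diagram}

\subsection{Geometric simplicity}

\begin{lemma}[No antiperiodic coexistence]\label{lem:coex}
If $0<\beta<9$, $0<e<1$, and $c^2=g$, then $M_c\ne-I$.
\end{lemma}

\begin{proof}
In the variable $z=e^{it}$, equation \eqref{model} reads
\[
\frac{d}{dz}\binom u{u'}=\frac1{iz}
\begin{pmatrix}0&I\\q^{-1}D&-2J\end{pmatrix}\binom u{u'},\qquad
q^{-1}=\frac{2z}{ez^2+2z+e}.
\]
Its singularities in the unit disk are simple poles at $0$ and at a point
$r\in(-1,0)$. The residue at $0$ has eigenvalues $0,0,\pm2$, and the residue at
$r$ is nilpotent. The monodromy around a simple pole with residue $A$ has the
same eigenvalues as $e^{2\pi iA}$, as one sees by shrinking the loop. Hence $M$
is the product of two unipotent monodromies, one around each pole. Both preserve
$\Pi_c$, because the relation defining this plane has coefficients rational in
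$z$. If their product on $\Pi_c$ were $-I$, one restriction would be minus the
inverse of the other, and would have the eigenvalue $-1$.
\end{proof}

\begin{proposition}[One-dimensional eigenspaces]\label{prop:simple}
For $0<\beta<9$ and $0<e<1$, every eigenspace of $M$ is a line.
\end{proposition}

\begin{proof}
By \eqref{Z} and Proposition~\ref{prop:H}, $Z$ acts as a scalar on each
eigenspace of $M$, which therefore lies in a plane $\Pi_c$. If it filled the
plane, then $M_c=\pm I$, since $\det M_c=1$. Theorem~\ref{thm:det} excludes $I$,
and Lemma~\ref{lem:coex} excludes $-I$.
\end{proof}

\subsection{Oscillation in the Riccati parameter}

For fixed $e\in[0,1)$ we now take $c$ as the independent parameter. For real $c$
with $|c|\le c_*=1+e^2$, define
\[
m_-=\sqrt{c^2+8-8e^2},\qquad m_+=\sqrt{c^2+8+4e^2},\qquad
d=\frac{m_++m_-}2,\qquad \delta=\frac{m_+-m_-}2 .
\]
Then $d\delta=3e^2$, and $g=c^2$ by \eqref{g}. The function $\beta(c)=9-d^2$ is
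even, and it decreases strictly from $b_-$ to $0$ as $c$ goes from $0$ to $c_*$.
From now on $h(c)$ is evaluated at $\beta(c)$. Thus the reduced traces at
$\beta(c)$ are $h(c)$ and $h(-c)$, and $h(0)=h_*(e)$.

\begin{proposition}[A single gap]\label{prop:gap}
There are real-analytic functions $c_1,c_2$ of $e\in(0,1)$, with
$|c_1|<c_2<c_*$, such that for $|c|<c_*$
\[
h(c)<-2\ \text{ if }c_1<c<c_2,\qquad h(c_1)=h(c_2)=-2,\qquad
|h(c)|<2\ \text{ otherwise}.
\]
Moreover, $c_1$ has the sign of $e_c-e$, and $c_1'(e_c)\ne0$.
\end{proposition}

\begin{proof}
Let $0\le e<1$. For $w=q^{-1/2}U$, the system $U'=R_cU$ becomes
\[
w'=JSw,\qquad S=\frac{cI-d\Sigma+\delta E}{4q}=S^T .
\]
Denote $\partial_c$ by a dot. Since $\|\Sigma\|=\|E\|=1$ and
$|\dot d|+|\dot\delta|=\max|\dot m_\pm|=|c|/m_-<1$, the matrix $\dot S$ is
positive definite.

Let $\Phi$ be the transfer matrix of this system from $0$ to $\pi$, so that
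$\det\Phi=1$. The symmetry $S(-t)=ES(t)E$ gives $M_c=E\Phi^{-1}E\Phi$, whence
\begin{equation}\label{half}
h+2=4\Phi_{11}\Phi_{22},\qquad h-2=4\Phi_{12}\Phi_{21}.
\end{equation}
On $|c|<c_*$ we have $h\ne2$ by Theorem~\ref{thm:det}, and $h(0)<2$. So $h<2$
there, and $\Phi_{12},\Phi_{21}$ do not vanish. A nonzero real solution whose
initial value is independent of $c$ satisfies
$\det(w,\dot w)'=w^T\dot Sw>0$, so $\det(w,\dot w)>0$ at $t=\pi$. Applied to the
two columns of $\Phi$, this shows that $\Phi_{11}/\Phi_{21}$ and
$\Phi_{22}/\Phi_{12}$ have nowhere vanishing $c$-derivatives. Each diagonal entry
of $\Phi$ therefore has at most one zero in $(-c_*,c_*)$, and such a zero is
simple.

At $c=\pm c_*$ we have $\beta=0$, and \eqref{model} has the three independent
periodic solutions
\[
(0,1),\qquad (q\sin t,\,(1+q)\cos t),\qquad (q\cos t,\,-(1+q)\sin t).
\]
Since $\det M=1$, all multipliers equal $1$, and \eqref{half} gives
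$\Phi_{11}\Phi_{22}=1$. The signs of $\Phi_{11},\Phi_{22}$ at these endpoints are
thus independent of $e$. At $e=0$ the planar system is $u'=Pu$, where
$P=\frac14J((c-4)I-dE)$ has zero diagonal and $P^2=-\frac12(1-c)I$. Hence
\[
\Phi=-e^{\pi P},\qquad \Phi_{11}=\Phi_{22}=-\cos\bigl(\pi\sqrt{(1-c)/2}\bigr),
\]
and these entries have opposite signs at $c=-1$ and $c=1$. It follows that, for
every $e$, each diagonal entry has exactly one zero. The two zeros are analytic
in $e$ by the implicit function theorem, and both equal $1/2$ at $e=0$.

For $e>0$ the zeros are distinct, because $\Phi_{11}=\Phi_{22}=0$ would give
$M_c=-I$, against Lemma~\ref{lem:coex}. Call them $c_1<c_2$. The assertions on
$h$ follow from \eqref{half} and $h(\pm c_*)=2$. If $c_1+c_2=0$, then
$h(c_2)=h(-c_2)$ with $c_2\ne0$, against Proposition~\ref{prop:H}. Since
$c_1+c_2\to1$ as $e\to0$, we conclude that $c_2>|c_1|$.

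As $c_2>0$, the sign of $c_1$ is that of $h(0)+2=h_*(e)+2$. By
Corollary~\ref{cor:arc}, this is the sign of $e_c-e$. Differentiating $h=-2$
along $c=c_1(e)$ at $e_c$ gives $\dot h(0)\,c_1'(e_c)=-h_*'(e_c)\ne0$.
\end{proof}

\subsection{The classification and the contact}

\begin{proof}[Proof of Theorem~\ref{thm:diagram}]
Parts (i) and (ii) are \eqref{Z} and Propositions~\ref{prop:H}
and~\ref{prop:simple}. By (ii), each multiplier has a single Jordan block, so the
reduced traces determine the Jordan form. By (i), they are distinct off the two
arcs.

Put $\beta_s=\beta(c_2)$ and $\beta_m=\beta(c_1)$. Proposition~\ref{prop:gap}
gives $0<\beta_s<\beta_m\le b_-$, with equality only at $e_c$. Also $b_-<b_+<9$,
since $b_-<6$ and $(9-b_-)(9-b_+)=9e^4$.

As $\beta$ increases from $0$ to $b_-$, the number $c=\sqrt g$ decreases from
$c_*$ to $0$. We locate $c$ and $-c$ relative to the gap $[c_1,c_2]$.
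\begin{itemize}
\item For $\beta<\beta_m$ we have $c>|c_1|$, so $-c$ is outside the gap. The
point $c$ is outside, at the endpoint $c_2$, or in the interior, according as
$\beta<\beta_s$, $\beta=\beta_s$, or $\beta>\beta_s$.
\item For $\beta_m\le\beta\le b_-$ and $e<e_c$, we have $0\le c\le c_1$ and
$c_1>0$. Both points are outside, except that $c=c_1$ at $\beta_m$.
\item For $\beta=\beta_m=b_-$ and $e=e_c$, both points equal $c_1=0$.
\item For $\beta_m\le\beta\le b_-$ and $e>e_c$, we have $0\le c\le-c_1$ and
$c_1<0$. Both points are in the interior, except that $-c=c_1$ at $\beta_m$.
\end{itemize}
This gives the first ten rows of the table.

For $b_-<\beta<b_+$ we have $\Delta<0$. The reduced traces are nonreal, so no
multiplier is real or of modulus one. On the connected set $b_+(e)\le\beta<9$,
$0<e<1$, the reduced traces are real and never equal $2$. As
$(\beta,e)\to(9,0)$ both tend to $2\cosh(\sqrt2\pi)$, by \eqref{circ}. Hence both
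exceed $2$ throughout this set. This completes the table, and with it (iii).

Finally, having two distinct reduced traces in $(-2,2)$ is an open condition on
real symplectic matrices. This is the asserted strong stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
At $\beta=\beta_m$ the relation $g=c_1^2$ reads
\[
b_--\beta_m=\frac{9-\beta_m}{b_+-\beta_m}\,c_1^2 .
\]
Since $c_1$ has a simple zero at $e_c$, the contact is quadratic. The largest
mass with a unit multiplier is read from the table, and from \eqref{circ} when
$e=0$. The value $\beta=9$ does not contribute: there the reduced traces are at
least $2$ by continuity, and differ from $2$ by Theorem~\ref{thm:det}.

For $e^2=72/361$ we have $1-e^2=(17/19)^2$ and
$b_-=(1877-68\sqrt{397})/361>49/36$. Theorem~\ref{thm:det} and \eqref{circ} give
\[
2-h_*(e)\ge\frac{19}{17}\Bigl(2\cosh\frac\pi{\sqrt6}
-2\cos\bigl(\pi\sqrt{13/6}\bigr)\Bigr)
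>\frac{19}{17}\Bigl(2+\frac{\pi^2}6\Bigr)>4 .
\]
Hence $h_*(e)<-2$, and $e_c<\sqrt{72/361}$.
\end{proof}

\end{document}
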